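\documentclass[a4paper,12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\ph}{\varphi}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert_\infty}

\theoremstyle{plain}
\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Def}[The]{Definition}
\newtheorem*{Ass}{Assumption}
\theoremstyle{definition}
\newtheorem{Rem}[The]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\sc \Large A Short Proof of the Central Limit Theorem for Fleming-Viot
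Particle Systems with Soft Killing}

\vspace{0.5cm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent A Fleming-Viot particle system estimates the law of a killed Markov
process by replacing each particle that dies with a copy of a survivor. C\'erou,
Delyon, Guyader and Rousset proved that its error is asymptotically Gaussian when
the killing intensity is bounded and the test function satisfies a ``carr\'e du
champ'' condition. We give an elementary proof of their theorem. It follows the
mean of a single product over the particles, which solves a scalar linear
differential equation up to a small error. This equation yields the law of large
numbers, the Gaussian limit and its variance, without stochastic calculus or any
martingale limit theorem. The carr\'e du champ condition is never used, so the
theorem holds for all bounded measurable test functions.
\end{abstract}

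\tableofcontents

%----------------------------------------------------------------------
\section{Introduction}\label{intro}
%----------------------------------------------------------------------

\paragraph{Context and notation}

Consider a Markov process $X$ on $F_\partial:=F\cup\{\partial\}$ which starts
from a law $\eta_0$ on $F$ and is killed at the time $\tau_\partial$ when it
enters the trap $\partial\notin F$. Its survival probability, its law given
survival, and their product are
\[
p_t:=\P(\tau_\partial>t),\qquad \eta_t:=\mathcal L(X_t\,|\,\tau_\partial>t),
\qquad \gamma_t:=p_t\eta_t .
\]
When $p_t$ is small, independent simulations of $X$ leave few survivors from
which to estimate these quantities. The following scheme \cite{bhim96,v14} keeps
their number equal to $N\geq2$.

\begin{Def}[Fleming-Viot particle system]\label{def:fv}
The process $\bX_t=(X^1_t,\dots,X^N_t)\in F^N$ and its branching times
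$\tau_1<\tau_2<\cdots$ are built recursively, with $\tau_0=0$.
\begin{itemize}
\item Initialization: the coordinates of $\bX_0$ are independent with law $\eta_0$.
\item Evolution: from time $\tau_k$, run $N$ independent copies of $X$ started at
the coordinates of $\bX_{\tau_k}$. The first time one of them is killed is
$\tau_{k+1}$, which may be infinite.
\item Branching: at time $\tau_{k+1}$, move the killed particle to the position
of a survivor drawn uniformly at random.
\end{itemize}
\end{Def}

With $B_t$ the number of branchings in $[0,t]$, the estimators of $p_t$, $\eta_t$
and $\gamma_t$ are
\[
p^N_t:=\Big(1-\frac1N\Big)^{B_t},\qquad
\eta^N_t:=\frac1N\sum_{n=1}^N\delta_{X^n_t},\qquad
\gamma^N_t:=p^N_t\eta^N_t .
\]
A function $\ph$ on $F$ is always given the value $0$ at $\partial$. We write
$Q^t\ph(x):=\E_x[\ph(X_t)]$, so that $\gamma_t(\ph)=\eta_0(Q^t\ph)$, and
$\V_\mu(\ph):=\mu(\ph^2)-\mu(\ph)^2$.

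\paragraph{Main assumption}

We suppose that the killing is soft: at $x\in F$ it occurs at a rate
$\lambda(x)$, and $\lambda$ is bounded. This is Assumption~(SK) of \cite{cdgr1},
recalled in Section~\ref{sec:ass}. The second hypothesis of that paper, the
carr\'e du champ condition (CC), is not needed here.

\paragraph{Result}

We prove that, for every $T>0$ and every bounded measurable $\ph$, the law of
$\sqrt N(\gamma^N_T(\ph)-\gamma_T(\ph))$ tends to the centered normal law with
variance
\begin{equation}\label{eq:var}
\sigma_T^2(\ph):=p_T^2\,\V_{\eta_T}(\ph)-p_T^2\ln(p_T)\,\eta_T(\ph)^2
-2\int_0^T\V_{\eta_t}(Q^{T-t}\ph)\,p_t\,p'_t\,dt .
\end{equation}
For $\ph$ in the uniform closure of the functions satisfying (CC), this is the
main theorem of C\'erou, Delyon, Guyader and Rousset \cite[Theorem~2.1]{cdgr1}.
Formula \eqref{eq:var} is theirs.

The consistency of the estimators is due to Villemonais \cite{v14}. Del Moral and
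Miclo \cite{dm00,dm03} had obtained central limit theorems for related Moran type
systems. Further results concern finite state spaces at stationarity \cite{lpr}
and countable state spaces \cite{cc}. The work closest to \cite{cdgr1} is its
sequel \cite{cdgr2} (see also \cite{cgr}), which allows hard killing and replaces
(CC) by a condition that prevents simultaneous jumps of the particles. Both
\cite{cdgr1} and \cite{cdgr2} study the martingale
$t\mapsto\gamma^N_t(Q^{T-t}\ph)$ of \cite{v14}. We study instead the mean of
\begin{equation}\label{eq:Phi}
\Phi_t:=\prod_{n=1}^N\Big(1+\frac{i\theta}{\sqrt N}\,p^N_t\,
Q^{T-t}\ph(X^n_t)\Big),\qquad \theta\in\R .
\end{equation}
This shortens the argument in three ways.
\begin{enumerate}[(i)]
\item The earlier proofs split the martingale into orthogonal pieces, exclude
simultaneous jumps, find the limit of a quadratic variation, and invoke a
functional central limit theorem for martingales. Here the free motion of the
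particles leaves the mean of $\Phi_t$ unchanged, by independence. Only the
branchings contribute, and one Taylor expansion gives their effect.
\item The earlier proofs need a separate $\mathbb L^2$ estimate. Here the law of
large numbers comes from the same expansion, with $\theta$ of order $N^{-1/2}$.
\item No regularity of $\ph$ is used, so there is no density argument. The
variance comes out in the form \eqref{eq:var} with no integration by parts.
\end{enumerate}
We use only the Markov property at deterministic times, Fubini's theorem,
dominated convergence and L\'evy's continuity theorem. On the other hand, we do
not treat hard killing, nor the convergence of processes that \cite{cdgr1} obtains
on the way to its main theorem.

The ingredients have classical origins. Replacing an exponential by a product of
factors $1+iv$ is the device of Salem and Zygmund \cite{sz} and of McLeish
\cite{mcleish}. Their products run over the terms of a series or the increments
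of a martingale, whereas \eqref{eq:Phi} runs over a population at a fixed time,
as is usual for branching processes \cite{mckean}. The backward test function
$Q^{T-t}\ph$ is taken from \cite{dm00,v14}. Proposition~\ref{pro:dynkin} is a
version of Dynkin's formula for a process built by piecing out \cite{inw}, and we
prove it in full. To our knowledge, the product \eqref{eq:Phi} has not been used
for this problem before.

%----------------------------------------------------------------------
\section{Main result}
%----------------------------------------------------------------------

\subsection{Notation and assumptions}\label{sec:ass}

The framework is that of \cite{cdgr1}. The space $F$ is Polish, and $X$ is a
time-homogeneous c\`adl\`ag Markov process whose law $\P_x$ depends measurably on
the starting point $x$. Path regularity serves only to make
$(t,\omega)\mapsto X_t(\omega)$, and hence $(t,x)\mapsto Q^t\ph(x)$, measurable.

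\begin{Ass}[SK]
For some bounded measurable $\lambda:F\to\R_+$, the process
$\un_{X_t=\partial}-\int_0^{t\wedge\tau_\partial}\lambda(X_s)\,ds$ is a
martingale under every initial law.
\end{Ass}

We use this assumption only through the identity obtained by taking expectations:
\begin{equation}\label{eq:density}
\P_x(\tau_\partial\leq t)=\int_0^t\E_x[\lambda(X_s)]\,ds,
\qquad x\in F,\quad t\geq0 .
\end{equation}
Integrating against $\eta_0$ shows that $t\mapsto p_t$ is absolutely continuous,
with density $p'_t:=-\gamma_t(\lambda)\geq-\norm{\lambda}p_t$. Therefore
$p_t\geq e^{-\norm{\lambda}t}>0$ and $p'_t=-p_t\,\eta_t(\lambda)$.

\subsection{Main result}

\begin{The}\label{the:main}
Suppose that (SK) holds. For every $T>0$ and every bounded measurable
$\ph:F\to\R$,
\[
\sqrt N\big(\gamma^N_T(\ph)-\gamma_T(\ph)\big)
\xrightarrow[N\to\infty]{\mathcal D}\mathcal N\big(0,\sigma_T^2(\ph)\big),
\]
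with $\sigma_T^2(\ph)$ given by \eqref{eq:var}.
\end{The}

As in \cite{cdgr1}, the two other estimators follow at once. The choice
$\ph=\un_F$ handles $p^N_T$. Next, if $\bar\ph:=\ph-\eta_T(\ph)\un_F$, then
$\gamma_T(\bar\ph)=0$ and
$\eta^N_T(\ph)-\eta_T(\ph)=\gamma^N_T(\bar\ph)/p^N_T$, so Slutsky's lemma applies.

\begin{Cor}
In the setting of Theorem~\ref{the:main},
\begin{align*}
\sqrt N\big(p^N_T-p_T\big)
&\xrightarrow[N\to\infty]{\mathcal D}\mathcal N\big(0,\sigma_T^2(\un_F)\big),\\
\sqrt N\big(\eta^N_T(\ph)-\eta_T(\ph)\big)
&\xrightarrow[N\to\infty]{\mathcal D}\mathcal N\big(0,\sigma_T^2(\bar\ph)/p_T^2\big).
\end{align*}
\end{Cor}

\subsection{Some comments on the assumptions}

A bounded function $\psi$ satisfies the condition (CC) of \cite{cdgr1} when, for
every $T$ and every initial law,
\[
\big(Q^{T-t}\psi(X_t)\big)^2-\int_0^{t\wedge\tau_\partial}\Gamma_{T-s}(X_s)\,ds,
\qquad t\in[0,T],
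\]
is a martingale, for some measurable $\Gamma$ with
$\int_0^T\norm{\Gamma_t}dt<\infty$. Uniform limits of such functions are bounded
and measurable, so Theorem~\ref{the:main} contains \cite[Theorem~2.1]{cdgr1}.

It is in fact more general. Let $F=\R_+\times\{-1,0,1\}$. The first coordinate
is a clock running at unit speed. The second is a spin, which stays constant
except that it is reset to $\pm1$ by a fair coin when the clock reaches $1$ from
below. Kill the process at rate $1$, start it at $(0,0)$, take $T=2$, and let
$\ph$ be the spin. If $\norm{\psi-\ph}<1$, then
$t\mapsto\E[(Q^{2-t}\psi(X_t))^2]$ has a jump of size
$e^{-3}(\psi(2,1)-\psi(2,-1))^2/4>0$ at $t=1$, whereas (CC) would make this map
continuous. Thus $\ph$ is not a uniform limit of functions satisfying (CC). In
this example all particles jump at time $1$, which \cite{cdgr2} excludes as well.

%----------------------------------------------------------------------
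\section{Proof}\label{sec:proof}
%----------------------------------------------------------------------

Assume (SK), fix $T$ and $\ph$, and set $f_t:=Q^{T-t}\ph$ and $\rho:=1-1/N$. Then
$f_T=\ph$, $\norm{f_t}\leq\norm{\ph}$ and $\gamma_t(f_t)=\gamma_T(\ph)$. The proof
rests on the product \eqref{eq:Phi}, that is $\Phi_t=G(t,B_t,\bX_t)$ with
\begin{equation}\label{eq:G}
G(t,k,x):=\prod_{n=1}^N\Big(1+\frac{i\theta\rho^k}{\sqrt N}f_t(x_n)\Big),
\qquad x\in F_\partial^N,
\end{equation}
and on its mean $u_N(t):=\E[\Phi_t]$. The parameter $\theta$ ranges over a
bounded interval $[-\theta_0,\theta_0]$. The notation $O(N^{-a})$ stands for a
quantity of modulus at most $CN^{-a}$, where the constant $C$ depends only on
$\theta_0$, $\norm{\ph}$ and $\norm{\lambda}$. For instance,
$|G|\leq e^{\theta^2\norm{\ph}^2/2}=O(1)$.

For real $v$, define $r(v)$ by $r(0)=0$ and $r'(v)=-iv^2/(1+iv)$. Differentiating
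the logarithm shows that
\begin{equation}\label{eq:log}
1+iv=\exp\Big(iv+\frac{v^2}2+r(v)\Big),\qquad |r'(v)|\leq v^2 .
\end{equation}
We apply this to each factor of $\Phi_T$, and also to $u_N(0)$, which equals
$(1+i\theta\gamma_T(\ph)/\sqrt N)^N$ because the initial particles are
independent. This gives
\begin{align}
\Phi_T&=\exp\Big(i\theta\sqrt N\,\gamma^N_T(\ph)
+\frac{\theta^2}2(p^N_T)^2\eta^N_T(\ph^2)\Big)+O(N^{-1/2}),\label{eq:end}\\
u_N(0)&=\exp\Big(i\theta\sqrt N\,\gamma_T(\ph)
+\frac{\theta^2}2\gamma_T(\ph)^2\Big)+O(N^{-1/2}).\label{eq:start}
\end{align}
Our task is therefore to compare $u_N(T)$ with $u_N(0)$.

\subsection{Well-posedness and Dynkin's formula}

For $x\in F_\partial^N$, let $x^{n\to\partial}$ and $x^{n\to m}$ be obtained from
$x$ by replacing the $n$-th coordinate with $\partial$ and with $x_m$
respectively. Call a bounded measurable function
$H:[0,h]\times F_\partial^N\to\C$ \emph{harmonic} if
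\[
\E[H(t,Y_{t-s})]=H(s,y),\qquad 0\leq s\leq t\leq h,\quad y\in F_\partial^N,
\]
where $Y$ consists of $N$ independent copies of $X$ started at the coordinates of
$y$, with no branching. Since $Q^{t-s}f_t=f_s$, independence shows that the
function \eqref{eq:G} is harmonic in $(t,x)$ for each $k$.

The next statement says that the mean of a harmonic function changes only through
the branchings. Its proof is in Section~\ref{sec:tech}.

\begin{Pro}\label{pro:dynkin}
Almost surely, no two particles are killed together and $B_t<\infty$ for all $t$.
Let $G:[0,T]\times\N\times F_\partial^N\to\C$ be bounded, with $G(\cdot,k,\cdot)$
harmonic for each $k$, and set
\[
D_nG(t,k,x):=\frac1{N-1}\sum_{m\neq n}G(t,k+1,x^{n\to m})-G(t,k,x^{n\to\partial}).
\]
Then, for $t\in[0,T]$,
\[
\E[G(t,B_t,\bX_t)]=\E[G(0,0,\bX_0)]
+\int_0^t\E\Big[\sum_{n=1}^N\lambda(X^n_s)\,D_nG(s,B_s,\bX_s)\Big]ds .
\]
\end{Pro}

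\subsection{The effect of a branching}

The following expansion is the main step.

\begin{Lem}\label{lem:ode}
The function $u_N$ is absolutely continuous on $[0,T]$, with density
\[
u_N'(t)=-\theta^2\,\E[\kappa^N_t\,\Phi_t]+O(N^{-1/2}),
\]
where
\[
\kappa^N_t:=(p^N_t)^2\,\eta^N_t(\lambda)
\Big(\eta^N_t(f_t^2)-\frac12\eta^N_t(f_t)^2\Big)=O(1).
\]
\end{Lem}

\begin{proof}
We apply Proposition~\ref{pro:dynkin} to the function \eqref{eq:G}. Fix $t$, $k$,
$n$ and $x\in F^N$, let $\mu$ be the empirical measure of $x$, and put
\[
v_m:=\frac{\theta\rho^k}{\sqrt N}f_t(x_m),\qquad S:=\frac1N\sum_{m\neq n}v_m .
\]
These real numbers are all $O(N^{-1/2})$. As $f_t(\partial)=0$ and
$\rho/(N-1)=1/N$,
\[
D_nG(t,k,x)=(1+iS)\prod_{m\neq n}(1+i\rho v_m)-\prod_{m\neq n}(1+iv_m)
=(e^z-1)\,\frac{G(t,k,x)}{1+iv_n},
\]
where, by \eqref{eq:log},
\[
z=iS+\frac{S^2}2+r(S)+\sum_{m\neq n}
\Big(-\frac{iv_m}N-\frac{1-\rho^2}2\,v_m^2+r(\rho v_m)-r(v_m)\Big).
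\]
The linear terms cancel exactly. Moreover $|r(S)|\leq|S|^3$,
$|r(\rho v_m)-r(v_m)|\leq|v_m|^3/N$ and $(1-\rho^2)/2=1/N-1/(2N^2)$. Hence
\begin{align*}
z&=\frac{S^2}2-\frac1N\sum_{m\neq n}v_m^2+O(N^{-3/2})\\
&=-\frac{\theta^2\rho^{2k}}N\Big(\mu(f_t^2)-\frac12\mu(f_t)^2\Big)+O(N^{-3/2}),
\end{align*}
since restoring the index $m=n$ in both sums costs $O(N^{-2})$. In particular
$z=O(N^{-1})$, so that $e^z-1=z+O(N^{-2})$. Using also
$(1+iv_n)^{-1}=1+O(N^{-1/2})$ and $G=O(1)$, we obtain
\[
D_nG(t,k,x)=-\frac{\theta^2\rho^{2k}}N\Big(\mu(f_t^2)-\frac12\mu(f_t)^2\Big)
G(t,k,x)+O(N^{-3/2}).
\]
Multiply by $\lambda(x_n)$, sum over $n$, and take $(k,x)=(B_t,\bX_t)$.
\end{proof}

\subsection{Law of large numbers}

We first recover the consistency result of \cite{v14}.

\begin{Lem}\label{lem:lln}
For every $t>0$ and every bounded measurable $\psi$, we have
$\gamma^N_t(\psi)\to\gamma_t(\psi)$, $p^N_t\to p_t$ and
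$\eta^N_t(\psi)\to\eta_t(\psi)$ in probability.
\end{Lem}

\begin{proof}
Fix $\alpha\in\R$. Our estimates are uniform in bounded $\theta$, so we may take
$\theta=\alpha/\sqrt N$. Lemma~\ref{lem:ode} then gives $u_N'=O(N^{-1/2})$, so
that $u_N(T)-u_N(0)\to0$. By \eqref{eq:end} and \eqref{eq:start}, this means that
\[
\E\big[e^{i\alpha\gamma^N_T(\ph)}\big]\longrightarrow e^{i\alpha\gamma_T(\ph)} .
\]
Thus $\gamma^N_T(\ph)$ converges in law, hence in probability, to the constant
$\gamma_T(\ph)$. As $T$ and $\ph$ are arbitrary, the first claim is proved. The
other two follow from $p^N_t=\gamma^N_t(\un_F)$, $\eta^N_t=\gamma^N_t/p^N_t$ and
$p_t>0$.
\end{proof}

\subsection{The asymptotic variance}

By Lemma~\ref{lem:lln}, for each $t\in(0,T]$ the bounded variables $\kappa^N_t$
converge in probability, and so in $\mathbb L^1$, to
\[
\kappa_t:=p_t^2\,\eta_t(\lambda)\Big(\eta_t(f_t^2)-\frac12\eta_t(f_t)^2\Big).
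\]
Since $p_t\eta_t(\lambda)=-p'_t$ and $\eta_t(f_t)=\gamma_T(\ph)/p_t$, we have
\[
2\kappa_t=-2\,\V_{\eta_t}(f_t)\,p_t\,p'_t-\gamma_T(\ph)^2\,\frac{p'_t}{p_t}.
\]
Integrating over $[0,T]$, we see that \eqref{eq:var} can be written as
\begin{equation}\label{eq:var2}
\sigma_T^2(\ph)=p_T^2\,\eta_T(\ph^2)-\gamma_T(\ph)^2+2\int_0^T\kappa_t\,dt .
\end{equation}

\subsection{Central Limit Theorem}

\begin{proof}[Proof of Theorem~\ref{the:main}]
Now keep $\theta$ fixed. By Lemma~\ref{lem:ode},
\[
u_N'(t)=-\theta^2\kappa_t\,u_N(t)+\varepsilon_N(t),\qquad
\varepsilon_N(t)=\theta^2\,\E\big[(\kappa_t-\kappa^N_t)\Phi_t\big]+O(N^{-1/2}).
\]
The functions $\varepsilon_N$ are uniformly bounded, and they tend to $0$ on
$(0,T]$ because $\Phi_t=O(1)$ and $\kappa^N_t\to\kappa_t$ in $\mathbb L^1$.
Solving this linear equation and using dominated convergence, we get
\[
u_N(T)-u_N(0)\,e^{-\theta^2\int_0^T\kappa_s\,ds}
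=\int_0^T\varepsilon_N(t)\,e^{-\theta^2\int_t^T\kappa_s\,ds}\,dt
\longrightarrow0 .
\]
On the other hand, the bounded variables $(p^N_T)^2\eta^N_T(\ph^2)$ converge in
probability to $p_T^2\eta_T(\ph^2)$ by Lemma~\ref{lem:lln}, so \eqref{eq:end} gives
\[
u_N(T)=e^{\frac{\theta^2}2p_T^2\eta_T(\ph^2)}\,
\E\big[e^{i\theta\sqrt N\gamma^N_T(\ph)}\big]+o(1).
\]
Combine the last two displays with \eqref{eq:start}, and multiply by the factor
$e^{-i\theta\sqrt N\gamma_T(\ph)}$, which has modulus $1$. In view of
\eqref{eq:var2}, the outcome is
\[
\E\Big[e^{i\theta\sqrt N(\gamma^N_T(\ph)-\gamma_T(\ph))}\Big]
\longrightarrow e^{-\theta^2\sigma_T^2(\ph)/2}.
\]
This holds for every $\theta\in\R$, and L\'evy's continuity theorem concludes the
proof.
\end{proof}

%----------------------------------------------------------------------
\section{Technical results}\label{sec:tech}
%----------------------------------------------------------------------

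It remains to prove Proposition~\ref{pro:dynkin}. We examine one stage of
Definition~\ref{def:fv}, and then sum over the stages.

\subsection{The first killing among independent particles}

Let $Y=(Y^1,\dots,Y^N)$ consist of independent copies of $X$ started at the
coordinates of $x\in F^N$. Denote their killing times by $\zeta_1,\dots,\zeta_N$,
and let $\zeta:=\min_n\zeta_n$.

\begin{Lem}\label{lem:stage}
Almost surely, the finite $\zeta_n$ are distinct. For $h\geq0$ and any bounded
measurable $H:[0,h]\times F_\partial^N\to\C$,
\begin{equation}\label{eq:a}
\E[H(\zeta,Y_\zeta)\un_{\zeta\leq h}]
=\int_0^h\E\Big[\un_{\zeta>s}\sum_{n=1}^N\lambda(Y^n_s)\,
H(s,Y_s^{n\to\partial})\Big]ds .
\end{equation}
If $H$ is harmonic, then moreover
\begin{equation}\label{eq:b}
H(0,x)=\E[H(h,Y_h)\un_{\zeta>h}]+\E[H(\zeta,Y_\zeta)\un_{\zeta\leq h}].
\end{equation}
\end{Lem}

\begin{proof}
The time $\zeta_n$ is independent of $(Y^m)_{m\neq n}$ and, by
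\eqref{eq:density}, has density $s\mapsto\E[\lambda(Y^n_s)]$ on $[0,\infty)$. This
rules out ties. Let $A^n_s$ be the event that $Y^m_s\in F$ for all $m\neq n$. Up
to a null set, $\{\zeta\leq h\}$ is the disjoint union over $n$ of the events
$\{\zeta_n\leq h\}\cap A^n_{\zeta_n}$. On the $n$-th of them, $\zeta=\zeta_n$ and
$Y^n_\zeta=Y^n_h=\partial$. Integrating with respect to the law of $\zeta_n$, we
find
\begin{align*}
\E[H(\zeta,Y_\zeta)\un_{\zeta\leq h}]
&=\sum_{n=1}^N\int_0^h\E[\lambda(Y^n_s)]\;
\E\big[\un_{A^n_s}H(s,Y_s^{n\to\partial})\big]\,ds,\\
\E[H(h,Y_h)\un_{\zeta\leq h}]
&=\sum_{n=1}^N\int_0^h\E[\lambda(Y^n_s)]\;
\E\big[\un_{A^n_s}H(h,Y_h^{n\to\partial})\big]\,ds .
\end{align*}
In the first line, independence lets us merge the two expectations. Since
$\lambda(\partial)=0$, we have
$\lambda(Y^n_s)\un_{A^n_s}=\lambda(Y^n_s)\un_{\zeta>s}$, and \eqref{eq:a} follows.

Suppose now that $H$ is harmonic. The process $Y^{n\to\partial}$ consists of $N$
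independent copies of $X$, one of them started at $\partial$, and $A^n_s$ depends
only on its value at time $s$. By its Markov property at the deterministic time
$s$, the two right-hand sides above are equal. As $H(0,x)=\E[H(h,Y_h)]$, this
proves \eqref{eq:b}.
\end{proof}

\begin{Rem}
In \cite[Section~4.1]{cdgr1}, the survivors keep their trajectories at a
branching time instead of being restarted. This gives the same law. Indeed, by
the conditioning just used, given $\zeta=\zeta_n=s$ and the paths up to time $s$,
the processes $(Y^m_{s+\cdot})_{m\neq n}$ are independent copies of $X$ started
at the points $Y^m_s$. Induction on the stages does the rest.
\end{Rem}

\subsection{Proof of Proposition~\ref{pro:dynkin}}

By Lemma~\ref{lem:stage}, each stage of Definition~\ref{def:fv} is well defined.
Fix $t$ and $k$. On $\{\tau_k\leq t\}$, we condition on the history up to
$\tau_k$ and apply that lemma to the copies of $X$ launched at $\tau_k$, with
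$h=t-\tau_k$. Note that $\{\tau_k\leq s<\tau_{k+1}\}=\{B_s=k\}$. We make three
choices of $H$.

First, \eqref{eq:a} with $H=1$ gives
$\P(\tau_{k+1}\leq t)\leq N\norm{\lambda}\int_0^t\P(\tau_k\leq s)\,ds$. By
induction, $\P(\tau_k\leq t)\leq(N\norm{\lambda}t)^k/k!$. Hence $B_t<\infty$
almost surely and, for $t\leq T$,
\[
g_k:=\E\big[G(\tau_k,k,\bX_{\tau_k})\un_{\tau_k\leq t}\big]
\xrightarrow[k\to\infty]{}0 .
\]

Second, \eqref{eq:b} and \eqref{eq:a} with the harmonic function
$H(s,y)=G(\tau_k+s,k,y)$ give
\[
g_k=\E[G(t,k,\bX_t)\un_{B_t=k}]
+\int_0^t\E\Big[\un_{B_s=k}\sum_{n=1}^N\lambda(X^n_s)\,
G(s,k,\bX_s^{n\to\partial})\Big]ds .
\]

Third, let $H(s,y)=\frac1{N-1}\sum_{m\neq n}G(\tau_k+s,k+1,y^{n\to m})$ if $y_n$
is the only coordinate of $y$ equal to $\partial$, and $H(s,y)=0$ if there is no
such $n$. This is the average over the choice of the survivor at time
$\tau_{k+1}$, so \eqref{eq:a} gives
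\[
g_{k+1}=\int_0^t\E\Big[\un_{B_s=k}\sum_{n=1}^N\frac{\lambda(X^n_s)}{N-1}
\sum_{m\neq n}G(s,k+1,\bX_s^{n\to m})\Big]ds .
\]

Subtracting the last two identities, we obtain
\[
g_k-g_{k+1}=\E[G(t,k,\bX_t)\un_{B_t=k}]
-\int_0^t\E\Big[\un_{B_s=k}\sum_{n=1}^N\lambda(X^n_s)\,D_nG(s,k,\bX_s)\Big]ds .
\]
We may sum over $k\geq0$ because $G$ and $\lambda$ are bounded. The left-hand side
sums to $g_0=\E[G(0,0,\bX_0)]$, which proves the formula. \qed

\end{document}
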